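\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,booktabs,natbib}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\err}{\mathrm{err}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\noindent
{\sffamily\bfseries\LARGE Refuting and Repairing the Slippage Conjectures\\[2pt]
in Sequential Multinomial Selection}

\bigskip
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\textsf{{\bf Abstract}: Sequential rules for selecting the most probable of $k$
multinomial cells are usually calibrated at the slippage configuration, in which
one cell is $\theta$ times as likely as each of the others. For the rules of Alam
(1971), Ramey and Alam (1979) and Bechhofer and Goldsman (1985), this practice
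rests on the conjecture that slippage is least favorable. We show that the
conjecture is false for all three rules. For the first two, the error probability
can exceed its slippage value by an unbounded factor. The third can miss its
nominal level with three cells, at levels arbitrarily close to any conventional
one. We then prove that, for fixed $\theta$, slippage calibration is correct up to
a constant factor. In particular, stopping when one cell leads by $r$ has
worst-case error probability of exact order
$\min\{1,\theta^{-r}(1+r^{-1}\log k)\}$. The required lead therefore grows like
$\log\log k$, while the classical bound asks for $\log k$.}

\section{Introduction}

Finding the most probable outcome of a repeatable experiment is one of the oldest
problems in ranking and selection. It appears in preference surveys, in
comparisons of simulated systems and, more recently, in voting among the sampled
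answers of a language model \citep{BSG1995,Meyerson2025}. When observations are
costly, the investigator would like to stop once a clear winner has emerged and
still be able to bound the chance of a mistake.

The standard formulation is due to \citet{BEM1959}. The investigator specifies
$\theta>1$ and a level $\alpha$. The rule must then err with probability at most
$\alpha$ whenever the best of the $k$ cells is at least $\theta$ times as likely
as every other cell. This is a requirement on a continuum of distributions, so it
is important to know which of them is the hardest.

\subsection{Least favorable configurations for sequential rules}

The natural candidate is the \emph{slippage configuration}, with cell
probabilities proportional to $(\theta,1,\dots,1)$. It makes every wrong cell as
strong as the requirement permits. Slippage is least favorable when the sample
size is fixed \citep{KM1959}, and also when sampling continues until some cell has
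been seen $t$ times \citep{CS1966}.

More economical rules look at the gaps between the counts. \citet{Alam1971} stops
when one cell leads all others by $r$. \citet{RA1979} stop at a lead of $r$ or a
count of $t$, whichever comes first. \citet{BG1985b,BG1986} truncate the
likelihood ratio rule of \citet{BKS1968}. The constants of these rules are computed
at the slippage configuration. For $k\ge3$ it has been conjectured, but not proved,
that this configuration is least favorable; see \citet{BG1985a} and the survey by
\citet{Tollefson2013}.

The difficulty is that a wrong cell has two roles in such a rule. It may be
selected, but it may also prevent another wrong cell from building an early lead.
In the second role it prolongs the experiment, which helps the best cell. We will
see that removing wrong cells can make a mistake \emph{more} likely.

\subsection{Earlier work and our results}

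The guarantees previously available for all configurations come from a likelihood
ratio argument \citep{BKS1968,Levin1984}. This argument validates the untruncated
likelihood ratio rule. For Alam's rule it bounds the odds of an error by
$(k-1)\theta^{-r}$. \citet{Tollefson2014} construct optimal rules by mathematical
programming, again with the error constraint imposed at slippage. \citet{CH1984}
gave counterexamples in multinomial selection with a fixed sample size. To our
knowledge, the conjectures for the three sequential rules have remained open.

We refute these conjectures (Propositions~\ref{prop:RA} and~\ref{prop:BG}) and
show that each holds up to a factor depending only on $\theta$, in the sense of
Propositions~\ref{prop:BG} and~\ref{prop:order}. Along the way we replace the
factor $k-1$ in the classical bound by the correct one, $1+r^{-1}\log k$. Our
proofs use several standard devices: the reflection principle, the likelihood
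ratio identity just mentioned, Poisson embedding and the second moment method.
The main new step is Lemma~\ref{lem:transfer}. It transfers $r-1$ observations
from a wrong leader to the best cell, so that all wrong cells can be treated
together.

Section~\ref{sec:setup} presents an example and defines the rules.
Section~\ref{sec:main} contains the results, and Section~\ref{sec:num} applies
them to the choice of the lead. Section~\ref{sec:disc} describes what remains
open. The two longer proofs are in the Appendices.

\section{Comparing configurations under sequential sampling}
\label{sec:setup}

\subsection{Running example: One common answer among many rare ones}
\label{sec:example}

Suppose a question has one correct answer and $10{,}000$ wrong ones, and that the
correct answer is at least $\theta=1000$ times as likely as any single wrong
answer. We sample until an answer leads by two or has appeared three times. At
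the slippage configuration the correct answer has probability $1/11$, and we show
in Section~\ref{sec:q1} that the error probability is below $1.83\times10^{-4}$.

Now remove $9000$ of the wrong answers, so that the correct answer has probability
$1/2$. The first two observations are the same wrong answer with probability
$1000/2000^2=2.5\times10^{-4}$. This event alone is more likely than all the errors
under slippage together.

\subsection{Notation and stopping rules}

Observations are independent and fall in cell $j$ with probability $p_j$. Cell $1$
is the best cell, and the remaining $K=k-1$ cells are called \emph{wrong}. The
admissible configurations are
\[
  \Omega=\{p:\ p_1\ge\theta p_j\ \text{for all }j\ge2\}.
\]
For $1\le m\le K$, let $p^{(m)}\in\Omega$ be proportional to
$(\theta,1,\dots,1,0,\dots,0)$, with $m$ ones. The slippage configuration is
$p^{(K)}$. Let $N_j(n)$ be the count of cell $j$ after $n$ observations. Every rule
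below selects a cell with the largest count when it stops, breaking ties at
random. We write $\err(p)$ for the probability that it selects a wrong cell.

\begin{definition}
The \emph{Ramey--Alam rule} with parameters $(r,t)$ stops when the largest count
equals $t$ or exceeds the second largest by $r$. Its error probability is
$\err_{r,t}(p)$. The case $t=\infty$ is \emph{Alam's rule}, and the case
$r=\infty$ is \emph{inverse sampling}.
\end{definition}

\begin{definition}
Let $0<\alpha<1/2$. Order the counts as $N_{[1]}\ge\dots\ge N_{[k]}$ and put
\[
  z=\sum_{j\ge2}\theta^{-(N_{[1]}-N_{[j]})}.
\]
The \emph{open rule} stops when $z\le\alpha/(1-\alpha)$. The
\emph{Bechhofer--Goldsman rule} is the open rule truncated at $n_0$ observations,
where $n_0$ is the smallest truncation point for which $\err(p^{(K)})\le\alpha$.
\end{definition}

\citet{BG1986} also curtail sampling once the leader can no longer be overtaken.
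This leaves the error probability unchanged, so we omit it.

We often embed the observations in continuous time. Let $N_j(T)$, $T\ge0$, be
independent Poisson processes with rates $\lambda_j=\theta p_j/p_1$. Then
$\lambda_1=\theta$, every wrong cell has $\lambda_j\le1$, and the labels of the
successive arrivals are independent draws from $p$. For example,
\[
  \err_{\infty,t}(p)=\PP\Big(\min_{j\ge2}G_j/\lambda_j<G_1/\theta\Big)
\]
for independent $\mathrm{Gamma}(t)$ variables $G_j$. This increases with each
$\lambda_j$, which recovers the known fact that slippage is least favorable for
inverse sampling.

\subsection{Exchanging the labels of two cells}

\begin{lemma}\label{lem:swap}
Let $p\in\Omega$. Let $\sigma$ be an almost surely finite stopping time that is
unchanged by relabeling the cells and at which there is a unique leader. Then the
rule that stops at $\sigma$ satisfies
\begin{gather}
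  \err(p)=\sum_{j\ge2}\EE\big[(p_j/p_1)^{N_1(\sigma)-N_j(\sigma)};\
  \text{cell $1$ is selected}\big],\label{eq:lr}\\
  \PP\big(N_j(n)\ge N_1(n)\ \text{for some }j\ge2\text{ and }n\ge\sigma\big)
  \le2\,\err(p).\label{eq:reflect}
\end{gather}
\end{lemma}

\begin{proof}
Exchanging the labels $1$ and $j$ is a bijection from the stopped sequences that
select $1$ to those that select $j$. It multiplies the probability of a sequence
by $(p_j/p_1)^{N_1(\sigma)-N_j(\sigma)}$, which proves \eqref{eq:lr}.

Next suppose cell $1$ is selected and is first tied afterwards at time $n$, by cell
$j$. Exchange the labels $1$ and $j$ in the first $n$ observations. The two counts
are equal, so the probability of the sequence is unchanged. In the new sequence
$j$ is selected and is first tied at time $n$, by cell $1$. Distinct sequences
therefore map to disjoint events on which the rule errs. Thus the probability that
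cell $1$ is selected and later tied is at most $\err(p)$, and \eqref{eq:reflect}
follows.
\end{proof}

The Ramey--Alam rule stops at the earlier of the stopping times of Alam's rule and
inverse sampling. Together with \eqref{eq:reflect}, this gives
\begin{equation}\label{eq:sandwich}
  \tfrac12\max\{\err_{r,\infty}(p),\err_{\infty,t}(p)\}
  \le\err_{r,t}(p)\le\err_{r,\infty}(p)+\err_{\infty,t}(p).
\end{equation}

\section{Refuting and repairing the conjectures}
\label{sec:main}

We take up three questions.
\begin{enumerate}
\item Is slippage least favorable for the rules of Alam and of Ramey and Alam?
\item Does the Bechhofer--Goldsman rule keep its level on all of $\Omega$?
\item How large is the worst-case error probability when we stop at a given lead?
\end{enumerate}

\subsection{Question 1: Stopping at a fixed lead}
\label{sec:q1}

If $r=1$ or $t\le r$, the Ramey--Alam rule reduces to inverse sampling. In every
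other case the conjecture fails for suitable $\theta$ and $k$.

\begin{proposition}\label{prop:RA}
Let $2\le r<t\le\infty$ and $\theta\ge6$. For $1\le m\le K$,
\begin{equation}\label{eq:two}
  \frac{m}{(\theta+m)^r}\le\err_{r,t}(p^{(m)})\le
  \frac{m}{(\theta+m)^r}+\binom{2r+1}{r}\frac{m}{(\theta+1)^r(\theta-3)}.
\end{equation}
In particular, if $K=\lceil\theta^{1+1/r}\rceil$ and $m=\lceil\theta\rceil$, then
\[
  \frac{\err_{r,t}(p^{(m)})}{\err_{r,t}(p^{(K)})}\ge
  \frac{\theta^{1-1/r}}{5\cdot12^r},
\]
which tends to infinity with $\theta$.
\end{proposition}

\begin{proof}
The selected cell has count at least $r$. Because $t>r$, cell $j$ is selected with
count exactly $r$ if and only if the first $r$ observations all fall in $j$. Summing
over the wrong cells gives the term $m/(\theta+m)^r$.

If a wrong cell $j$ is selected with count $n>r$, then it reaches $n$ before cell
$1$ does. It thus receives at least $n$ of the first $2n-1$ observations that fall
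in $\{1,j\}$. This has probability at most $\binom{2n-1}{n}(\theta+1)^{-n}$.
Successive terms of this sequence have ratio at most $4/(\theta+1)$. Summing over
$n>r$ and over $j$ proves \eqref{eq:two}.

For the stated $K$, the upper bound in \eqref{eq:two} at $p^{(K)}$ is at most
$K^{1-r}+2\cdot4^rK\theta^{-r-1}\le5\cdot4^r\theta^{1/r-r}$. For the stated $m$, the
lower bound is at least $\theta/(3\theta)^r$.
\end{proof}

In the running example, \eqref{eq:two} gives
\[
  \err_{2,3}(p^{(10000)})\le\frac{10^4}{11000^2}+\frac{10^5}{1001^2\cdot997}
  <1.83\times10^{-4}.
\]
Suppose the nominal level is $\alpha=2\times10^{-4}$. A rule with $\min(r,t)=1$ has
slippage error $10/11$. A rule with $t=2\le r$ errs on the initial sequences $jj$,
$ijj$ and $jij$, where $j$ is wrong and $i\ne j$. Under slippage these have total
probability above $2.4\times10^{-4}$. Every remaining rule stops no earlier than the
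rule with $(r,t)=(2,3)$. Slippage calibration therefore chooses $(2,3)$, and this
design violates its level at $p^{(1000)}$.

Empty cells are not essential here or in the next subsection. For a rule with
bounded sample size, $\err(p)$ is a polynomial in $p$. A strict violation thus
persists at nearby points of $\Omega$ with positive entries.

\subsection{Question 2: Truncating the likelihood ratio rule}

The counterexample above needs many cells and a large $\theta$. The
Bechhofer--Goldsman rule fails with three cells and $\theta$ near one.

\begin{proposition}\label{prop:BG}
Consider the Bechhofer--Goldsman rule.
\begin{enumerate}
\item[(a)] Let $k=3$ and $0<\alpha_0<1/2$. There are levels $\alpha(\theta)$,
tending to $\alpha_0$ as $\theta\downarrow1$, such that the rule of level
$\alpha(\theta)$ has $\err(p^{(1)})>\alpha(\theta)$ for all $\theta$ sufficiently
close to $1$.
\item[(b)] For all $k$, $\theta$ and $\alpha<1/2$, we have
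$\sup_{p\in\Omega}\err(p)\le2\alpha$.
\end{enumerate}
\end{proposition}

Appendix~\ref{app:BG} gives the proof. The reason for (a) is that, under slippage,
the open rule overshoots its boundary and has error to spare. Truncation uses up
this reserve. When one cell is empty, the same boundary can be hit with almost no
overshoot, and nothing is left to pay for the truncation.

\subsection{Question 3: Bounding the worst-case error}

For integers $a,x,s\ge0$ define
\[
  w_s(a,x)=\binom{a}{s}\binom{x+s}{s}^{-1}1_{\{a\le x+s\}}\in[0,1].
\]
If $N$ is Poisson with mean $\mu$, then $\mu^s\PP(N=y)=\PP(N=y+s)(y+s)!/y!$.
Summing over $y\le x$ gives
\begin{equation}\label{eq:shift}
  \frac{\mu^s\,x!}{(x+s)!}\,\PP(N\le x)=\EE\,w_s(N,x).
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $J$ be a nonempty set of wrong cells with rates in $(0,\lambda]$. Let $\tau_x$
be the first time at which a cell in $J$ has count $x+1$, and put $s=r-1$. Then
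\[
  \PP(\text{Alam's rule selects a cell in }J)\le
  \Big(\frac{\lambda}{\theta}\Big)^{s}\sum_{x\ge0}\EE\,w_s\big(N_1(\tau_x),x\big).
\]
\end{lemma}

\begin{proof}
Suppose $j$ is selected. Just before the final arrival, there is an $x\ge0$ such
that $j$ has count $x+s$ and every other cell has count at most $x$. The
probability in question is therefore at most
\[
  \sum_{x\ge0}\int_0^\infty\PP(N_1(T)\le x)\sum_{j\in J}\lambda_j\PP(N_j(T)=x+s)
  \prod_{i\in J\setminus\{j\}}\PP(N_i(T)\le x)\,dT.
\]
Use $\PP(N_j(T)=x+s)\le\PP(N_j(T)=x)(\lambda T)^sx!/(x+s)!$, and then
\eqref{eq:shift} with $\mu=\theta T$. The remaining sum,
$\sum_{j\in J}\lambda_j\PP(N_j(T)=x)\prod_{i\in J\setminus\{j\}}\PP(N_i(T)\le x)$,
is the density of $\tau_x$. The result follows because $\tau_x$ is independent of
$N_1$.
\end{proof}

A first consequence is an explicit bound that can replace slippage calibration.

\begin{proposition}\label{prop:explicit}
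Let $\gamma=\log\{(\theta+1)^2/(4\theta)\}$. For every $p\in\Omega$,
\[
  \err_{r,t}(p)\le\frac{r+\log K}{\gamma\,\theta^{r-1}}+\err_{\infty,t}(p^{(K)}),
\]
where the last term is omitted if $t=\infty$.
\end{proposition}

\begin{proof}
If $N_1(\tau_x)\le x+s$, then some wrong cell reaches $x+1$ before cell $1$ reaches
$x+r$. Let $G\sim\mathrm{Gamma}(x+1)$ and $G'\sim\mathrm{Gamma}(x+r)$ be
independent, and put $u=(\theta-1)/2$. For any $J$,
\begin{equation}\label{eq:tail}
  \EE\,w_s\big(N_1(\tau_x),x\big)\le K\,\PP(G\le G'/\theta)
  \le K\,\EE e^{u(G'/\theta-G)}\le K2^se^{-\gamma(x+1)}.
\end{equation}
Each term is also at most $1$. The sum over $x$ is therefore at most
\[
  \int_0^\infty\min\{1,K2^se^{-\gamma y}\}\,dy
  =\frac{1+\log K+s\log2}{\gamma}\le\frac{r+\log K}{\gamma}.
\]
Apply Lemma~\ref{lem:transfer} to all wrong cells of positive rate, and then use
\eqref{eq:sandwich}.
\end{proof}

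A finer use of Lemma~\ref{lem:transfer} gives the exact order of the worst case,
and slippage attains this order.

\begin{proposition}\label{prop:order}
For every $\theta>1$ there are constants $0<c<C<\infty$ such that, for all $k\ge2$
and $r\ge1$,
\begin{equation}\label{eq:order}
  c\,\psi\le\err_{r,\infty}(p^{(K)})\le\sup_{p\in\Omega}\err_{r,\infty}(p)\le C\psi,
  \qquad\psi=\min\Big\{1,\ \theta^{-r}\Big(1+\frac{\log k}{r}\Big)\Big\}.
\end{equation}
Consequently, for all $k$, $r$ and $t$,
\[
  \sup_{p\in\Omega}\err_{r,t}(p)\le2(1+C/c)\,\err_{r,t}(p^{(K)}).
\]
\end{proposition}

We prove \eqref{eq:order} in Appendix~\ref{app:order}. The last assertion follows
from \eqref{eq:order}, \eqref{eq:sandwich} and the result for inverse sampling. By
Proposition~\ref{prop:RA}, its constant cannot be chosen independently of $\theta$.

\section{Application: Choosing the lead when there are many cells}
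\label{sec:num}

Fix $\theta$ and a level $\alpha$ smaller than the constant $c$ in
\eqref{eq:order}. By Proposition~\ref{prop:order}, the smallest lead for which
Alam's rule has level $\alpha$ on $\Omega$ is
\[
  r=\log_\theta\log k-\log_\theta\log\log k+O(1),\qquad k\to\infty.
\]
The classical sufficient condition $K\theta^{-r}\le\alpha/(1-\alpha)$, which follows
from \eqref{eq:lr}, gives $r=\log_\theta k+O(1)$. Table~\ref{tbl:lead} compares it
with the explicit bound in Proposition~\ref{prop:explicit}. Both are valid on all
of $\Omega$, so one may use the smaller of the two leads.

\begin{table}[h]
\centering
\caption{Smallest lead certified by each bound for Alam's rule, with $\theta=3$
and $\alpha=0.05$.}
\label{tbl:lead}
\begin{tabular}{lccccc}
\toprule
Number of wrong cells $K$ & $10$ & $10^3$ & $10^6$ & $10^9$ & $10^{12}$\\
\midrule
Classical bound & 5 & 9 & 16 & 22 & 28\\
Proposition~\ref{prop:explicit} & 7 & 8 & 8 & 8 & 9\\
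\bottomrule
\end{tabular}
\end{table}

\section{Discussion}
\label{sec:disc}

A computation at the slippage configuration does not certify the level of any of
the three rules. It does certify the level up to a factor, which is at most $2$
for the Bechhofer--Goldsman rule and depends only on $\theta$ for the other two.

We have not identified the exact least favorable configurations, and we do not
claim that any published table entry is wrong. Proposition~\ref{prop:RA} uses
values of $\theta$ and $k$ far beyond the classical tables, and the excess error
that we prove in Proposition~\ref{prop:BG} is small. Whether slippage is exactly
least favorable for the Ramey--Alam rule when $\theta$ or $k$ is small remains
open.

\appendix

\section{Appendix: Proof of Proposition~\ref{prop:BG}}
\label{app:BG}

Place the best cell of the slippage configuration in a uniformly random position.
A leading cell is then the Bayes selection, and its posterior probability of being
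wrong is $z/(1+z)$. Our rules are symmetric in the labels, so
\begin{equation}\label{eq:bayes}
  \err(p^{(K)})=\EE\Big[\frac{z}{1+z}\Big],\qquad
  \err(p^{(1)})=\EE\big[\beta(|N_1-N_2|)\big],\qquad
  \beta(\ell)=\frac1{1+\theta^\ell},
\end{equation}
where the counts are evaluated at the stopping time. The second identity follows
from the same argument applied to cells $1$ and $2$.

\paragraph{Part (b).}
By \eqref{eq:lr}, the open rule has $\err(p)\le\{1-\err(p)\}\alpha/(1-\alpha)$, so
its error is at most $\alpha$ on $\Omega$. If the truncated rule errs, then either
the open rule errs or the rule with fixed sample size $n_0$ errs. The error of the
latter is largest at slippage \citep{KM1959}. At slippage it is the Bayes rule based
on $n_0$ observations, so its error is at most that of the truncated rule, hence at
most $\alpha$.

\paragraph{Part (a).}
Let $\Delta=\log\theta$ be small. Here $c$ and $C$ denote positive constants that
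depend only on $\alpha_0$ and may change between occurrences. Put
\[
  d=\Big\lceil\frac1\Delta\log\frac{1-\alpha_0}{\alpha_0}\Big\rceil,\qquad
  h=\lceil\Delta^{-3/2}\rceil,\qquad
  \omega=\theta^{-d}(1+\theta^{-h}),\qquad\alpha=\frac{\omega}{1+\omega}.
\]
Then $\alpha\to\alpha_0$ as $\Delta\to0$, and the open rule stops when
$z\le\omega$. With $\ell=N_{[1]}-N_{[2]}$ and $D=N_{[2]}-N_{[3]}$, we have
\[
  \log_\theta z=-\ell+g(D),\qquad g(D)=\log_\theta(1+\theta^{-D}).
\]

\emph{Step 1: the open rule has error to spare under slippage.}
One observation changes $z$ by a factor of at most $\theta$, and initially $z=2$.
At the first time $\sigma'$ when $z\le\theta\omega$, we therefore still have
$z>\omega$.

We first bound $D$ at time $\sigma'$. At $n=\lceil M/\Delta^2\rceil$, both
$N_1-N_2$ and $N_1-N_3$ have mean at least $M/(4\Delta)$ and variance at most $n$.
For a large constant $M$, Chebyshev's inequality gives $\PP(\sigma'\le n)\ge3/4$.
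By Kolmogorov's inequality, with probability at least $3/4$ all differences of
counts stay below $C/\Delta$ up to time $n$. Thus $\theta^{D+1}\le C$ at time
$\sigma'$ with probability at least $1/2$.

Consider two continuations from $\sigma'$. In the first, the leader is observed and
the rule stops with gap $D$. In the second, the runner-up is observed once, and then
the leader is observed until the rule stops. This takes at most two further
observations and ends with gap $D+1$. Each continuation has probability at least
$4^{-3}$. The two final values of $\log_\theta z$ differ, modulo $1$, by
\[
  g(D)-g(D+1)=\int_D^{D+1}\frac{dy}{1+\theta^y}
  \in\Big[\frac1{1+\theta^{D+1}},\ \frac12\Big].
\]
Both values are at most $\log_\theta\omega$, so one is smaller than
$\log_\theta\omega$ by at least $1/(1+\theta^{D+1})$. Hence the open rule stops with
$z\le\omega\theta^{-c}$ with probability at least $c$. By \eqref{eq:bayes}, its
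slippage error is at most $\alpha-c\Delta$.

\emph{Step 2: the truncation point.}
Under slippage, Chernoff's bound gives
\[
  \PP\big(N_j(n)\ge N_1(n)\big)\le\big\{1-(\sqrt{p_1}-\sqrt{p_j})^2\big\}^n
  \le e^{-n\Delta^2/16},\qquad j=2,3.
\]
Truncation at $n$ thus gives slippage error at most
$\alpha-c\Delta+2e^{-n\Delta^2/16}$. It follows that
\begin{equation}\label{eq:n0}
  n_0\le C\Delta^{-2}\log(1/\Delta).
\end{equation}

\emph{Step 3: the error under $p^{(1)}$.}
Now $N_3=0$ and $S=N_1-N_2$ is a simple random walk. Let $\tau$ be the first time
that $|S|=d$. Before $\tau$ we have $z>\theta^{1-d}\ge\omega$. At $\tau$ we have
$D=(\tau-d)/2$, so $z\le\omega$ if $\tau\ge d+2h$. The truncated rule therefore
stops with $|S|=d$ when $d+2h\le\tau\le n_0$, and with $|S|\le d-1$ when
$\tau>n_0$. Since $\alpha-\beta(d)\le\theta^{-h}$ and
$\beta(d-1)-\beta(d)\ge c\Delta$, equation \eqref{eq:bayes} gives
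\begin{equation}\label{eq:excess}
  \err(p^{(1)})-\alpha\ge c\Delta\,\PP(\tau>n_0)-\PP(\tau<d+2h)-\theta^{-h}.
\end{equation}

The drift of $S$ over $d+2h$ steps is $O(\Delta^{-1/2})$, which is less than $d/2$.
Hoeffding's maximal inequality gives $\PP(\tau<d+2h)\le2\exp[-d^2/\{8(d+2h)\}]$.
The two negative terms in \eqref{eq:excess} thus total at most
$3\exp(-c\Delta^{-1/2})$.

Let $\PP_0$ be the law of the symmetric walk. A path of length $n$ has likelihood
ratio $\theta^{S_n/2}/\cosh^n(\Delta/2)$ with respect to $\PP_0$. Also, by induction
on $n$,
\[
  \PP_0(\tau>n)\ge\EE_0\Big[\cos\frac{\pi S_n}{2d};\ \tau>n\Big]=\cos^n\frac{\pi}{2d}.
\]
With \eqref{eq:n0}, we obtain
$\PP(\tau>n_0)\ge\theta^{-d/2}e^{-C\Delta^2n_0}\ge\Delta^{C}$. The right side of
\eqref{eq:excess} is therefore positive for all small $\Delta$. \qed

\section{Appendix: Proof of Proposition~\ref{prop:order}}
\label{app:order}

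In this appendix, constants depend only on $\theta$.

\subsection{Gamma quantiles}

Let $F_a$ and $f_a$ be the distribution function and density of
$\mathrm{Gamma}(a)$. For $N$ Poisson with mean $\mu$, we have
$F_a(\mu)=\PP(N\ge a)$ and $f_a(\mu)=\PP(N=a-1)$. Put $b_a=f_a/F_a$ and
$\phi(b)=b^{-1}\log(1+b)$. The function $\phi$ is decreasing, and
$1/\theta<\phi(\theta-1)<1$.

Because $F_a$ is log-concave, $b_a$ is decreasing and
$F_a(y)\le F_a(\mu)e^{b_a(\mu)(y-\mu)}$ for all $y$. Take $y=\mu+u-E$, where $E$ is
standard exponential, and average over $E$. This gives
$F_{a+1}(\mu+u)\le F_a(\mu)e^{ub_a(\mu)}/\{1+b_a(\mu)\}$, so
\begin{equation}\label{eq:step}
  F_{a+1}(\mu+u)\le F_a(\mu)\qquad\text{whenever }u\le\phi(b_a(\mu)).
\end{equation}
Next, $1/b_a(\mu)=\sum_{i\ge1}\mu^i/\{a(a+1)\cdots(a+i-1)\}$. From this series and
the formula for $f_a$, as $a\to\infty$,
\begin{equation}\label{eq:limits}
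  b_a(\rho a)\to\frac1\rho-1,\qquad
  \frac{F_{a+1}(\rho a+u)}{F_a(\rho a)}\to\rho\,e^{u(1/\rho-1)},\qquad
  -\frac{\log F_a(\rho a)}{a}\to I(\rho),
\end{equation}
where $I(\rho)=\rho-1-\log\rho$. The convergence is uniform for bounded $u$ and for
$\rho$ in compact subsets of $(0,1)$.

\subsection{The upper bound}

For $r=1$ there is nothing to prove, since $\psi\ge1/\theta$. Let $s=r-1\ge1$,
$X=\lceil(\log K+s\log2)/\gamma\rceil$ and $n=X+s$. We have $n\le C(s+\log k)$, so
it suffices to show that $\err_{r,\infty}(p)\le C\theta^{-s}n/s$. By
\eqref{eq:tail}, the terms with $x\ge X$ in Lemma~\ref{lem:transfer} sum to at most
$C$, for any $J$.

Choose $\delta\in(0,1)$ so small that $\kappa=\phi(\theta(1-\delta)^{-3}-1)$
exceeds $1/\theta$. By \eqref{eq:limits} and the monotonicity of $b_a$, there is an
integer $a_0$ such that
\begin{equation}\label{eq:kappa}
  \phi(b_a(\mu))\ge\kappa\qquad
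  \text{for all }a\ge a_0\text{ and }\mu\ge(1-\delta)^2a/\theta.
\end{equation}
We will use $(1-\delta)^s\le1/(\delta s)$. By Lemma~\ref{lem:transfer}, a cell with
rate at most $1-\delta$ is selected with probability at most
$\theta^{-s}(1-\delta)^s(X+C)\le C\theta^{-s}n/s$.

It remains to treat $J=\{j\ge2:\lambda_j>1-\delta\}$, which we may assume is
nonempty. Let $q_x$ be the $v$-quantile of $\tau_x$. Since $\tau_x$ is independent
of $N_1$, it is enough to prove
\begin{equation}\label{eq:goal}
  \sum_{x<X}\EE\,w_s\big(N_1(q_x),x\big)\le Cn/s
\end{equation}
uniformly in $v\in(0,1)$, and then integrate over $v$.

We have $\PP(\tau_x>T)=\prod_{j\in J}\{1-F_{x+1}(\lambda_jT)\}$. Suppose that
$x\ge a_0$ and $\theta q_x\ge(1-\delta)(x+1)$. By \eqref{eq:step} and
\eqref{eq:kappa},
\[
  F_{x+2}\big(\lambda_j(q_x+\kappa)\big)\le F_{x+1}(\lambda_jq_x)
  \qquad\text{for all }j\in J,
\]
so $q_{x+1}\ge q_x+\kappa$. As $\theta\kappa>1$, the supposition then holds for
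$x+1$ as well. Let $x_0$ be the first $x$ for which it holds, with $x_0=\infty$ if
there is none.

For $a_0\le x<x_0$, equation \eqref{eq:shift} gives
$\EE\,w_s(N_1(q_x),x)\le\{\theta q_x/(x+1)\}^s\le(1-\delta)^s$. The terms of
\eqref{eq:goal} with $x<x_0$ thus contribute at most $a_0+X(1-\delta)^s\le Cn/s$.

For $x\ge x_0$, put $Y_x=N_1(q_x)-x$. Its increments are independent and
stochastically at least $\mathrm{Poisson}(\theta\kappa)-1$. A random walk with the
latter steps has positive drift, so it stays strictly above its starting point with
some probability $\eta>0$. Hence $Y$ visits any given integer at most $1/\eta$ times
in expectation. The weight $w_s(N_1(q_x),x)$ is zero if $Y_x>s$. If $Y_x=s-i$ with
$i\ge0$ and $x<X$, the weight is at most $\{1-i/(x+s)\}^s\le e^{-is/n}$. The
remaining terms therefore contribute at most
\[
  \frac1\eta\sum_{i\ge0}e^{-is/n}\le\frac{1+n/s}{\eta}.
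\]
This proves \eqref{eq:goal} and the upper bound in \eqref{eq:order}.

\subsection{The lower bound}

Now all wrong cells have rate $1$. Write $\err=\err_{r,\infty}(p^{(K)})$ and
$L=\log K$. When cell $1$ is selected, some wrong cell trails it by exactly $r$.
Thus \eqref{eq:lr} gives $\err\ge\theta^{-r}(1-\err)$, and $\err\ge\theta^{-r}/2$.
This settles every range in which $L/r$ is bounded. We may therefore assume that
$L/r$, and hence $L$, exceeds any convenient constant. We must show that
$\err\ge c\min\{1,\theta^{-r}L/r\}$.

\emph{Step 1: inspection times.}
Define $T_a$ by $F_a(T_a)=1/K$, and put $m_a=\theta T_a-(a-1)$. Fix
$1/\theta<\kappa_1<\phi(\theta-1)<\kappa_2<1$. For a small constant
$\varepsilon>0$, let $V$ be the set of integers between
$(1-\varepsilon)L/I(1/\theta)$ and $(1+\varepsilon)L/I(1/\theta)$. By
\eqref{eq:limits}, uniformly on $V$,
\[
  T_a/a=I^{-1}(L/a)+o(1)\qquad\text{as }L\to\infty,
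\]
where $I^{-1}$ is the inverse of the decreasing function $I$ on $(0,1)$. The second
limit in \eqref{eq:limits} increases in $u$ and equals $1$ at $u=\phi(1/\rho-1)$.
For small $\varepsilon$ and large $L$, we therefore have, for all $a\in V$,
\begin{equation}\label{eq:window}
  \frac{3}{4\theta}\le\frac{T_a}{a}\le\kappa_2,\qquad
  \kappa_1\le T_{a+1}-T_a\le\kappa_2,\qquad c\le b_a(T_a)\le C.
\end{equation}
Moreover, for some constant $c_1>0$, the sequence $m_a$ increases along $V$ from
below $-c_1L$ to above $c_1L$, in steps of at most $\theta$. We may assume that
$r\le c_1L/2$.

\emph{Step 2: a second moment bound.}
Let $A_a$ be the event that, at time $T_a$, one wrong cell has count $a-1+r$ and
every other cell has count at most $a-1$. On $A_a$, Alam's rule has stopped by time
$T_a$ and cell $1$ is behind at that time. By \eqref{eq:reflect},
$\PP(\bigcup_aA_a)\le2\,\err$. Put
\[
  u_a=K\,\PP\big(N_2(T_a)=a-1+r\big)=b_a(T_a)\frac{T_a^r\,(a-1)!}{(a-1+r)!},
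  \qquad v_a=\PP\big(N_1(T_a)\le a-1\big).
\]
Then $\PP(A_a)=u_av_a(1-1/K)^{K-1}$ lies between $u_av_a/e$ and $u_av_a$.

For $a<a'$ in $V$, the leading cells on $A_a$ and $A_{a'}$ are either the same or
different. Treating the two cases separately,
\[
  \PP(A_a\cap A_{a'})\le
  u_av_a\Big\{\PP\big(N_2(T_{a'})-N_2(T_a)=a'-a\big)+u_{a'}\Big\}.
\]
By \eqref{eq:window} and Chernoff's bound, the probability inside the braces is at
most $e^{-(a'-a)I(\kappa_2)}$. For $W\subseteq V$, apply
$\PP(Z>0)\ge(\EE Z)^2/\EE Z^2$ to $Z=\sum_{a\in W}1_{A_a}$. This gives
\begin{equation}\label{eq:second}
  \err\ge c\,\frac{\sum_{a\in W}u_av_a}{1+\sum_{a\in W}u_a}.
\end{equation}

\emph{Step 3: the case $r\le\sqrt L$.}
At least $c_1L/\theta$ indices in $V$ have $m_a\le0$. Let $W$ consist of the last
$\lceil c_1L/(\theta r)\rceil$ of them, so that $-CL/r\le m_a\le0$ on $W$. For
$a\in W$, the mean of $N_1(T_a)$ is at most $a-1$, and so $v_a\ge1/3$ for large $L$.
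Because $a$ is of order $L$ and $r\le L/r$, we also have
\[
  \frac{\theta T_a}{a+r}=1-\frac{r+1-m_a}{a+r}\ge\max\Big\{\frac12,\ 1-\frac Cr\Big\}.
\]
Thus $u_a\ge c\{T_a/(a+r)\}^r\ge c\,\theta^{-r}$ on $W$. Now \eqref{eq:second}
gives $\err\ge c\min\{1,\theta^{-r}L/r\}$.

\emph{Step 4: the case $\sqrt L<r\le c_1L/2$.}
Take $W=V$. By \eqref{eq:window}, $\sum_{a\in V}u_a\le CL\kappa_2^{\sqrt L}\le1$ for
large $L$. By \eqref{eq:shift},
\[
  u_av_a=b_a(T_a)\,\theta^{-r}\,\EE\,w_r\big(N_1(T_a),a-1\big).
\]
At least $\sqrt L/\theta$ indices $a\in V$ satisfy $|m_a-r|\le\sqrt L$. Fix such an
$a$ and an integer $0\le i\le L/r$. The value $a-1+r-i$ is within $2\sqrt L$ of the
mean of $N_1(T_a)$, and this mean is of order $L$. By Stirling's formula, $N_1(T_a)$
takes this value with probability at least $c/\sqrt L$. The corresponding weight
satisfies
\[
  w_r(a-1+r-i,\ a-1)\ge(1-i/a)^r\ge c,
\]
because $i/a\le C/r\le1/2$. Summing over $i$ and $a$ gives
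$\sum_{a\in V}u_av_a\ge c\,\theta^{-r}L/r$. Together with \eqref{eq:second}, this
completes the proof. \qed

\end{document}
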